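# The almost sure behaviour of U-statistics: a converse to Hoeffding's strong law and the limit set in the LIL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_n$ be a U-statistic of any order whose kernel is an arbitrary measurable symmetric function, and let $\gamma_n$ be regularly varying. We give deterministic necessary and sufficient conditions for $U_n/\gamma_n$ to be almost surely bounded, and for it to tend to zero, and we determine its cluster set. No integrability, positivity, degeneracy or symmetrization is assumed. In particular, we characterize the kernels that obey Hoeffding's strong law. We also identify the limit set in the law of the iterated logarithm (LIL) whenever that law holds, which was open even for order two.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$ on a standard Borel space $\Sigma$. For a symmetric measurable $h:\Sigma^d\to\mathbb R$ put
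$$U_n(h)=\sum_{I\subset[n],\ |I|=d}h(X_I).$$
For $d=1$, the almost sure behaviour of $U_n/\gamma_n$ is described by the theorems of Kolmogorov, Marcinkiewicz–Zygmund, Hartman–Wintner, Feller, Klass and Einmahl–Li [EL]. For $d\ge2$, two basic problems have remained.

**The strong law.** Hoeffding [H] proved that $\binom nd^{-1}U_n$ converges if $h\in L^1$. Giné and Zinn [GZ] showed that integrability is not necessary. The best known necessary and sufficient conditions cover the following cases.

- Nonnegative kernels, and kernels multiplied by independent signs $\varepsilon_{i_1}\cdots\varepsilon_{i_d}$: Zhang [Z2] and Latała–Zinn [LZ].
- The product kernel $x_1\cdots x_d$: Cuzick–Giné–Zinn [CGZ] and Zhang [Z1], with further assumptions on $\mu$ when $d\ge3$.

Symmetrization changes the answer. Take $h(x,y)=x+y$ and $X_1$ symmetric with $\mathbb E|X_1|^{2/3}<\infty=\mathbb E|X_1|$. The symmetrized statistic is $o(n^2)$ by [LZ, Theorem 4], but $U_n/n^2$ is unbounded.

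**The limit set in the LIL.** The kernels for which $U_n/(n\log\log n)^{d/2}$ is bounded were characterized in [GKLZ] for $d=2$ and in [AL] for all $d$. The cluster set is known for $h\in L^2$ [D, AG] and for special kernels of order two [KLOZ]. Adamczak and Latała [AL] name its identification as the remaining problem, "in general unknown even for $d=2$". It is also recorded as open in [AK].

We solve both problems for every $d$ (Theorems 2 and 5). Both solutions come from Theorem 1, which treats all regularly varying normalizations. We do not treat the less regular normalizations that [LZ] allow in the symmetrized case. Our formula for the LIL constant is variational. For $d=2$ it involves only $h$ and eigenvalues of bounded test kernels.

The proof has three steps.

1. We truncate $h$ without destroying its cancellations.
2. We show that truncations at consecutive dyadic scales differ by square-summable amounts. Consequently at most one level of the Hoeffding decomposition survives.
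3. We replace the surviving level by a Gaussian chaos, with summable error.

The thin covers below come from the Section Lemma and Theorem 3 of [LZ]. The use of summable third moments follows the one-dimensional theory [EL]. Lindeberg's method for multilinear forms goes back to [R, MOO].

## 2. Results

### The truncation

A *kernel of order $r$* is a symmetric measurable function on $\Sigma^r$, or a constant if $r=0$. All subsets of $\Sigma^r$ that we consider are symmetric and measurable. For $x\in\Sigma^s$, we write $f_x=f(x,\cdot)$ and $B_x$ for sections. We write $P^mf$ for $f$ with $m$ variables integrated out.

For a bounded kernel $f$ of order $r$, set
$$|f|_n=\max_{0\le t\le r}n^{r-t/2}\|P^{r-t}f\|_2,\qquad [f]_{n,s}=\max_{s\le s'\le r}\ \sup_{x\in\Sigma^{s'}}|f_x|_n,\qquad [f]_n=[f]_{n,1}.$$
An empty maximum is $0$. The number $|f|_n$ is comparable to $\|U_n(f)\|_2$; see (3.1).

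The *mass* of $B\subset\Sigma^s$ is $m_n(B)=n^s\mu^s(B)$. A tuple *meets* $B$ if one of its subtuples of length $s$ lies in $B$.

The *thin cover* $\mathcal T_n(B)$ is a list of $2^{s-1}$ sets, defined by induction on $s$. Put $T_s=B$, and for $r=s-1,\dots,1$ put
$$H_r=\{x\in\Sigma^r:\ m_n((T_{r+1})_x)>1\},\qquad T_r=\{x\in T_{r+1}:\ x\text{ does not meet }H_r\}.$$
Then $\mathcal T_n(B)$ consists of $T_1$ and the members of $\mathcal T_n(H_1),\dots,\mathcal T_n(H_{s-1})$.

Given $n$ and $\tau>0$, put $g^{d+1}=h$. For $s=d,\dots,1$ put
$$B_s=\{x\in\Sigma^s:\ |g^{s+1}_x|_n>\tau\},\qquad g^s(z)=g^{s+1}(z)\,\mathbf 1\{z\text{ meets no member of }\mathcal T_n(B_s)\}.$$
Here $B_d=\{|h|>\tau\}$, so $g^d,\dots,g^1$ are bounded. We call $g^1$ the *standard truncation* of $h$. Its *cost* is
$$a(n,\tau)=\sum_{s=1}^d\ \sum_{T\in\mathcal T_n(B_s)}m_n(T).$$
Both are obtained from $h$ by a number of integrations that depends only on $d$. For $d=1$ they are $h\mathbf 1_{\{|h|\le\tau\}}$ and $n\mu(|h|>\tau)$.

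### The main theorem

Let $\gamma_n>0$ be regularly varying with index $\alpha>0$. Put
$$n_k=2^k,\qquad \tau_k=\gamma_{n_k},\qquad \kappa=2(d-\alpha).$$
Let $h_k$ and $a_k$ be the standard truncation and its cost at $(n_k,\tau_k)$.

The Hoeffding projections of a kernel $f$ of order $r$ are $\pi_jf=\prod_{i\le j}(1-P_i)P^{r-j}f$, where $P_i$ integrates the $i$th variable. Put
$$F_{k,j}=\frac{n_k^{d-j/2}}{(d-j)!\,\tau_k}\,\pi_jh_k,\qquad \sigma_{k,j}=\|F_{k,j}\|_2\qquad(0\le j\le d).$$
If $\kappa\in\{0,\dots,d\}$, write $F_k=F_{k,\kappa}$.

Let $W_j$ denote the multiple Wiener–Itô integral, normalized by $\mathbb EW_j(F)^2=j!\|F\|_2^2$ for symmetric $F$. For $F\in L^2$ of $j$ variables and $1\le r\le j$, let
$$\|F\|_{(r)}=\sup\int F(x)\prod_{i=1}^ru_i(x_{J_i}).$$
The supremum is over partitions $J_1,\dots,J_r$ of $[j]$ into nonempty sets and functions with $\|u_i\|_2\le1$.

If $\kappa\in\{1,\dots,d\}$, put
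$$G_k=\frac{W_\kappa(F_k)}{\kappa!},\qquad q_k=\min_{1\le r\le\kappa}\|F_k\|_{(r)}^{-2/r},\qquad \lambda_\pm=\inf\Big\{t>0:\ \sum_k\mathbb P(\pm G_k>t)<\infty\Big\}.$$

Consider the following conditions.

- **(A)** $\sum_ka_k<\infty$.
- **(B)** $\sup_k\sigma_{k,j}<\infty$ for every $j\in\{0,\dots,d\}$ with $j\le\kappa$.
- **(C)** If $\kappa\in\{1,\dots,d\}$, then $\sum_ke^{-tq_k}<\infty$ for some $t>0$.

**Theorem 1.**

(i) *If one of (A), (B), (C) fails, then $\limsup|U_n(h)|/\gamma_n=\infty$ a.s.*

(ii) *If all three hold, then almost surely $U_n(h)/\gamma_n$ is bounded and:*

- *if $\kappa\notin\{0,\dots,d\}$, it tends to $0$;*
- *if $\kappa=0$, then $\max_{n_{k-1}\le n\le n_k}|U_n(h)/\gamma_n-F_k|\to0$;*
- *if $\kappa\in\{1,\dots,d\}$, its cluster set is $[-\lambda_-,\lambda_+]$.*

(iii) *$U_n(h)/\gamma_n\to0$ a.s. if and only if (A) and (B) hold, $F_k\to0$ in case $\kappa=0$, and $\sum_ke^{-tq_k}<\infty$ for all $t>0$ in case $\kappa\in\{1,\dots,d\}$.*

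Other truncations may be used. Call a sequence $(h_k)$ of bounded kernels *admissible* if there are sets $B_{k,s}\subset\Sigma^s$, $1\le s\le d$, such that $h_k=h$ at every point that meets none of them, and
$$\sum_k\sum_sm_{n_k}(B_{k,s})<\infty,\qquad [h_k]_{n_k}=O(\tau_k).$$
We prove that (A) makes the standard truncations admissible. We also prove that **Theorem 1 holds for every admissible sequence, with (A) omitted.**

### Consequences

For Hoeffding's normalization, the single condition (A) decides convergence.

**Theorem 2 (converse to Hoeffding's law).** *Let $\gamma_n=n^d$. If (A) holds, then $\theta=\lim_k\int h_k\,d\mu^d$ exists and is finite, and $\binom nd^{-1}U_n(h)\to\theta$ a.s. Otherwise $\binom nd^{-1}U_n(h)$ is a.s. unbounded.*

**Proposition 3.** *Let $d=2$, and let $D_k$ be the set of $x$ such that*
$$n_k\int(h_x^2\wedge\tau_k^2)\,d\mu\le\tau_k^2\quad\text{and}\quad n_k\Big|\int h_x\mathbf 1_{\{|h_x|\le\tau_k\}}\,d\mu\Big|\le\tau_k .$$
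*Theorems 1 and 2 remain true with*
$$h_k=h\,\mathbf 1_{\{|h|\le\tau_k\}\cap D_k^2},\qquad a_k=n_k\,\mu(D_k^c)+n_k^2\,\mu^2\big(\{|h|>\tau_k\}\cap D_k^2\big).$$

For $\kappa=1$, the variable $G_k$ is normal with variance $\sigma_{k,1}^2$. For $\kappa=2$, the constants $\lambda_\pm$ can be read off from the spectrum. Write $\omega_i(K)$ for the eigenvalues of the integral operator with kernel $K$.

**Proposition 4.** *Let $\kappa=2$ and assume (C). Put*
$$\psi_k(\theta)=\log\mathbb Ee^{\theta G_k}=-\tfrac12\sum_i\big[\log(1-\theta\omega_i(F_k))+\theta\omega_i(F_k)\big],$$
*with $\psi_k(\theta)=\infty$ if some $\theta\omega_i(F_k)\ge1$. Put $\psi_k^*(t)=\sup_{\theta\ge0}(\theta t-\psi_k(\theta))$. Then*
$$\lambda_+=\inf\Big\{t>0:\sum_ke^{-\psi_k^*(t)}<\infty\Big\}.$$

For the LIL we can eliminate both the truncation and the series. Let $\mathrm{LL}\,u=\log\log(u\vee e^e)$ and $\langle f,g\rangle=\int fg\,d\mu^d$. Let $\mathcal K_d(u)$ be the set of kernels $K$ with $|K|\le u$ for which some random variable $\xi$ satisfies
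$$0\le\xi\le\log u,\qquad \mathbb E\xi=1,\qquad \mathbb E[\xi W_d(g)]=\langle K,g\rangle\ \text{ for all kernels }g\in L^2(\mu^d).$$

**Theorem 5 (the limit set in the LIL).** *Suppose that $U_n(h)/(n\,\mathrm{LL}\,n)^{d/2}$ is a.s. bounded. Then $h\in L^1$, and the cluster set of this sequence is a.s. $[-\Lambda(-h),\Lambda(h)]$, where*
$$\Lambda(h)=\limsup_{u\to\infty}\ \frac{1}{d!\,(\mathrm{LL}\,u)^{d/2}}\ \sup_{K\in\mathcal K_d(u)}\langle h,K\rangle .$$
*For $d=2$,*
$$\Lambda(h)=\limsup_{u\to\infty}\frac1{2\,\mathrm{LL}\,u}\sup\Big\{\langle h,K\rangle:\ |K|\le u,\ \sum_i\big[\omega_i(K)-\log(1+\omega_i(K))\big]\le2\,\mathrm{LL}\,u\Big\},\tag{2.1}$$
*where $K$ runs over kernels with all $\omega_i(K)>-1$.*

**Example.** The Gaussian term matters even for pure powers. Let $X=(\varepsilon,Y)$, where $\varepsilon$ is a random sign independent of $Y$. Let $\mathbb EY=0$ and $\mathbb EY\mathbf 1_{\{|Y|>u\}}=(2\,\mathrm{LL}\,u)^{-1/2}$ for large $u$. Take $h=\varepsilon Y'+\varepsilon'Y$ and $\gamma_n=n^{3/2}$, so that $\kappa=1$.

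Replacing $Y$ by $Y\mathbf 1_{\{|Y|\le n_k\}}$ gives an admissible sequence. It has $\sigma_{k,0}=0$, and $\sigma_{k,1}^2=1/(2\,\mathrm{LL}\,n_k)$ for large $k$. Hence the cluster set of $U_n/n^{3/2}$ is $[-1,1]$.

## 3. Tools

In Sections 3 and 4, the constants $c,C>0$ depend only on $d$. Later they may depend on other fixed data, but never on the scale.

Let $(X^1_i),\dots,(X^d_i)$ be independent copies of the sample, which we call rows. For a kernel of order $r\le d$ put $V_n(f)=\sum_{\mathbf i\in[n]^r}f(X^1_{i_1},\dots,X^r_{i_r})$. Counting overlaps of indices gives
$$\mathbb EU_n(f)^2=\sum_t\tbinom nr\tbinom rt\tbinom{n-r}{r-t}\|P^{r-t}f\|_2^2,\qquad \mathbb EV_n(f)^2=\sum_t\tbinom rtn^r(n-1)^{r-t}\|P^{r-t}f\|_2^2.\tag{3.1}$$
Both are at most $C|f|_n^2$. They are at least $c|f|_n^2$ for $n\ge2r$ and $n\ge2$ respectively.

A kernel is *canonical* if $Pf=0$. Hoeffding's decomposition is $f(x)=\sum_{J\subset[r]}\pi_{|J|}f(x_J)$, and $\pi_jf$ is canonical for $j\ge1$.

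Besides Gaussian hypercontractivity and integration by parts, we use three published inequalities.

**Rosenthal's inequality.** For canonical decoupled sums and $q\in\{3,4\}$, [GLZ, Proposition 2.1 and (2.18)] give
$$\mathbb E\Big|\sum_{\mathbf i}f_{\mathbf i}\Big|^q\le C\sum_J\sum_{\mathbf i_J}\mathbb E_J\Big(\sum_{\mathbf i_{J^c}}\mathbb E_{J^c}f_{\mathbf i}^2\Big)^{q/2}.$$
By decoupling [dlPM], this has the following consequence. Let $f$ be bounded and canonical of order $j\le d$. Let $|c_I|\le\prod_{i\in I}w_i$, where $0\le w_i\le1$ and $\sum w_i^2\le dn$. Then
$$\mathbb E\Big|\sum_Ic_If(X_I)\Big|^q\le C\sum_{s=0}^jR_{s,q}(f,n)^q,\qquad R_{s,q}(f,n)^q:=n^s\int\big(n^{j-s}\|f_x\|_2^2\big)^{q/2}d\mu^s(x).\tag{3.2}$$
This covers $V_n(f)$, by regarding the rows as a single sample.

**Maximal inequality.** Put
$$M_n(h)=\max_{1\le s\le d}\ \max_{i_1,\dots,i_s\le n}\Big|\sum_{i_{s+1},\dots,i_d\le n}h(X^1_{i_1},\dots,X^d_{i_d})\Big|.$$
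Lemma 9 of [AL], an iteration of Montgomery-Smith's inequality, applies to any measurable $h$. It says that the largest absolute sum over a box $\prod_r[m_r]\subset[n]^d$ exceeds $Ct$ with probability at most $C\,\mathbb P(|V_n(h)|>t)$. Each sum in $M_n$ is a signed sum of at most $2^d$ box sums. Hence
$$\mathbb P(M_n(h)>Ct)\le C\,\mathbb P(|V_n(h)|>t).\tag{3.3}$$

**Gaussian chaos.** Let $F\in L^2$ have $j$ variables, $1\le j\le d$, and put $\eta=\min_r(t/\|F\|_{(r)})^{2/r}$. Latała's theorem [L, Corollary 1], with decoupling and $L^2$ approximation, gives
$$ce^{-C\eta}\le\mathbb P(|W_j(F)|>t)\le Ce^{-c\eta}.\tag{3.4}$$
The lower bound requires $F$ to be symmetric. The upper bound does not, since symmetrization does not increase $\|\cdot\|_{(r)}$.

**Lemma 6.** *Let $f$ be a bounded kernel of order $r\le d$, and let $n\ge2$. For $1\le s\le j\le r$ and $q\in\{3,4\}$,*
$$\sup_{x\in\Sigma^s}n^{r-j+(j-s)/2}\|(\pi_jf)_x\|_2\le C[f]_n,\qquad R_{s,q}(n^{r-j}\pi_jf,n)^q\le C[f]_n^{q-2}|f|_n^2.\tag{3.5}$$
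*If $[f]_n\le A|f|_n$, then*
$$\mathbb P\big(|V_n(f)|\ge c|f|_n\big)\ge c/(1+A^2).\tag{3.6}$$

*Proof.* The first bound holds for $P^{r-j}f$ in place of $\pi_jf$, by the definition of $[f]_n$. Each factor $1-P_i$ at most doubles the supremum.

For the second bound, let $u(x)$ be the expression under the supremum. Then
$$n^s\int u^2=n^{2r-j}\|\pi_jf\|_2^2\le|f|_n^2,\qquad R_{s,q}^q=n^s\int u^q .$$
Together with the first bound, this proves (3.5).

Also $R_{0,q}(n^{r-j}\pi_jf,n)\le|f|_n$. Hoeffding's decomposition and (3.2) therefore give
$$\mathbb EV_n(f)^4\le C\big(|f|_n^4+[f]_n^2|f|_n^2\big).$$
Now (3.6) follows from (3.1) and the Paley–Zygmund inequality. ∎

## 4. Truncation at one scale

Fix $n\ge2$. Call $T\subset\Sigma^s$ *thin* if $m_n(T_x)\le1$ for all $x\in\Sigma^r$ and $0<r<s$. For $B\subset\Sigma^s$, let $p_n(B)$ be the probability that $(X^1_{i_1},\dots,X^s_{i_s})\in B$ for some $\mathbf i\in[n]^s$.

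**Lemma 7** (after [LZ]). *Every member of $\mathcal T_n(B)$ is thin, every point of $B$ meets some member, and*
$$1\wedge\sum_{T\in\mathcal T_n(B)}m_n(T)\le Cp_n(B).$$

*Proof.* The section of $T_r$ at $x\in\Sigma^r$ is empty if $x\in H_r$, and has mass at most one otherwise. Since $T_1\subset\dots\subset T_s$, the set $T_1$ is thin. So is $(T_{r+1})_x$ for every $x\in\Sigma^r$. A point of $B\setminus T_1$ meets some $H_r$. The first two assertions follow by induction on $s$.

Let $T\subset\Sigma^s$ be thin, with mass $m$. The number of $\mathbf i$ for which the sample tuple lies in $T$ has mean $m$ and second moment at most $m^2+(2^s-1)m$. Hence $p_n(T)\ge2^{-s}(m\wedge1)$.

Applied to $T_1$, this gives $1\wedge m_n(T_1)\le2^sp_n(B)$. Applied to $(T_{r+1})_x$ with $x\in H_r$, conditionally on the first $r$ rows, it gives $p_n(H_r)\le2^sp_n(B)$. Induction on $s$ completes the proof. ∎

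Removing an arbitrary small set can destroy the cancellation in the conditional means of a kernel. The next lemma shows that removing a thin set cannot.

**Lemma 8.** *Let $T\subset\Sigma^l$ be thin, with $m_n(T)\le1$. Let $\chi$ be the indicator of the points of $\Sigma^d$ that do not meet $T$. For every bounded kernel $g$ of order $d$ and every $x\in\Sigma^s$, $1\le s\le d$,*
$$|(g\chi)_x|_n\le C\big(|g_x|_n+[g]_{n,s+1}\big).$$

*Proof.* Expand $\chi(z)=\prod_{|J|=l}(1-\mathbf 1_T(z_J))$. It suffices to treat one term $\phi(z)=\prod_{i=1}^v\mathbf 1_T(z_{J_i})$. This term depends only on the coordinates in $N=\bigcup_iJ_i$. Write $P_D$ for integration over the coordinates in $D$. We claim that
$$n^{|D|}P_D\phi\le1\quad\text{everywhere, for every }D\subset N.\tag{4.1}$$

Put $D_i=(D\cap J_i)\setminus\bigcup_{i'<i}J_{i'}$. Only the last factor of $\phi$ involves the coordinates in $D_v$. By the hypotheses on $T$, we have $n^{|D_v|}P_{D_v}\mathbf 1_T(z_{J_v})\le1$. Discard this factor and repeat with $D_{v-1},\dots,D_1$. This proves (4.1).

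Now split $[d]=S\sqcup L\sqcup M$ and fix $z_S=x$. We must bound
$$n^{|M|+|L|/2}\|P_M(g\phi)\|_{L^2(z_L)}.\tag{4.2}$$
For every value of the coordinates in $N\setminus S$,
$$n^{|M\setminus N|+|L\setminus N|/2}\|P_{M\setminus N}g\|_{L^2(z_{L\setminus N})}\le|g_{z_{S\cup N}}|_n\le A:=|g_x|_n+[g]_{n,s+1}.$$
By Minkowski's inequality, (4.2) is therefore at most
$$A\big(n^{|L\cap N|}P_{L\cap N}\,u^2\big)^{1/2},\qquad\text{where } u=n^{|M\cap N|}P_{M\cap N}\phi.$$
By (4.1), $0\le u\le1$ and $n^{|L\cap N|}P_{L\cap N}u\le1$. So (4.2) is at most $A$. ∎

**Proposition 9.** *Let $g^1$ be the standard truncation at $(n,\tau)$.*

(a) *If $a(n,\tau)\le1$, then $[g^1]_n\le C\tau$.*

(b) *$1\wedge a(n,\tau)\le C\,\mathbb P(M_n(h)>c\tau)$.*

*Proof.* Let $a^s$ be the total cost of stages $d,\dots,s$, and put $a^{d+1}=0$. We show by downward induction that
$$a^s\le1\ \Longrightarrow\ [g^s]_{n,s}\le C\tau.\tag{4.3}$$
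For $s=d$ this holds because $|g^d|\le\tau$.

For $s<d$, consider the quantity
$$[g]_{n,s+1}+\sup_{x\in\Sigma^s\setminus B_s}|g_x|_n .$$
It is at most $C\tau$ for $g=g^{s+1}$. By Lemma 8, each of the $2^{s-1}$ removals leading to $g^s$ multiplies it by at most $C$. For $x\in B_s$ we have $g^s_x=0$, by Lemma 7. This proves (4.3), and hence (a).

For (b), suppose that $a^{s+1}\le1$, and let $x\in B_s$. The kernel $f=g^{s+1}_x$ satisfies $|f|_n>\tau$ and $[f]_n\le C\tau$. By (3.6), $\mathbb P(|V_n(f)|>c\tau)\ge c$. Conditioning on the first $s$ rows gives
$$c\,p_n(B_s)\le\mathbb P(M_n(g^{s+1})>c\tau)\le\mathbb P(M_n(h)>c\tau)+2^da^{s+1}.$$
The last term bounds the probability that some sample tuple meets a set already removed. By Lemma 7,
$$1\wedge a^s\le C\big(\mathbb P(M_n(h)>c\tau)+1\wedge a^{s+1}\big).$$
This inequality is trivial if $a^{s+1}>1$. Iterating it proves (b). ∎

By (a), condition (A) makes the standard truncations admissible.

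## 5. Comparing scales

Let $(h_k)$ be admissible. Put $h_0=0$ and
$$b_k=h_k-h_{k-1},\qquad\beta_k=|b_k|_{n_k}/\tau_k.$$
Then $[b_k]_{n_k}\le C\tau_k$. For $k\ge2$, the kernel $b_k$ vanishes at points that meet none of the sets $B'_{k,s}=B_{k,s}\cup B_{k-1,s}$. The numbers $e_k=\sum_sm_{n_k}(B'_{k,s})$ are summable.

**Lemma 10.** *For large $k$ we have $\beta_k^2\le Ce_k$ and $n_k^d\,|\int b_k\,d\mu^d|\le Ce_k\tau_k$. In particular, $\sum\beta_k^2<\infty$.*

*Proof.* Write $n=n_k$ and $b=b_k$. The sum $U_n(b)$ vanishes unless $X_I\in B'_{k,|I|}$ for some $I\subset[n]$. So for $p=1,2$,
$$\mathbb E|U_n(b)|^p\le\sum_{s=1}^dn^s\int_{B'_{k,s}}\mathbb E\big(|U_n(b)|^p\,\big|\,X_{[s]}=x\big)\,d\mu^s(x).$$
Given $X_{[s]}=x$, the sum $U_n(b)$ is a sum of $2^s$ U-statistics in the remaining variables. Their kernels are $b_{x_J}$, $J\subset[s]$. By (3.1), its conditional $L^2$ norm is at most $C(|b|_n+[b]_n)$. Hence
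$$\mathbb E|U_n(b)|^p\le Ce_k(|b|_n+\tau_k)^p.$$
For $p=2$, the left side is at least $c|b|_n^2$. Since $e_k\to0$, the first claim follows. The case $p=1$ then gives the second. ∎

If $\kappa\in\{0,\dots,d\}$, put $f_k=n_k^{-\kappa/2}F_k$. If also $\kappa\ge1$, put $\rho_k=\max_{1\le s\le\kappa}R_{s,3}(f_k,n_k)$.

**Lemma 11.** *Assume (B). Then $\sum_k\sigma_{k,j}^2<\infty$ for every $j\ne\kappa$. If $\kappa\in\{1,\dots,d\}$, then also $\sum_k\rho_k^3<\infty$.*

*Proof.* Put $v_k=\tau_kn_k^{j/2-d}$. Then
$$v_{k+1}/v_k\to2^{(j-\kappa)/2},\qquad\|\pi_jb_l\|_2\le\beta_lv_l,\qquad\|\pi_jh_k\|_2=(d-j)!\,\sigma_{k,j}v_k.$$

If $j>\kappa$, write $\pi_jh_k=\sum_{l\le k}\pi_jb_l$. If $j<\kappa$, then $v_k\to0$, so (B) gives $\pi_jh_k\to0$ in $L^2$. In that case write $\pi_jh_k=-\sum_{l>k}\pi_jb_l$. In both cases
$$\sigma_{k,j}\le C\sum_l\vartheta^{|k-l|}\beta_l\quad\text{for some }\vartheta<1.$$
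The right side is in $\ell^2$.

For the second claim, fix $1\le s\le\kappa$. Consider the norm $N(f)=(\int\|f_x\|_2^3\,d\mu^s)^{1/3}$ and the weights $w_k=\tau_kn_k^{\kappa/2-d+s/6}$. By (3.5),
$$\frac{N(\pi_\kappa b_l)}{w_l}=\frac{R_{s,3}(n_l^{d-\kappa}\pi_\kappa b_l,n_l)}{\tau_l}\le C\beta_l^{2/3}.$$
Since $w_{k+1}/w_k\to2^{s/6}>1$, for some $\vartheta<1$ we get
$$R_{s,3}(f_k,n_k)\le\frac{N(\pi_\kappa h_k)}{w_k}\le C\sum_{l\le k}\vartheta^{k-l}\beta_l^{2/3}.$$
The right side is in $\ell^3$. ∎

## 6. Proof of Theorem 1(ii)

Let $(h_k)$ be admissible, and assume (B) and (C).

### Reduction to one level

By Borel–Cantelli, almost surely, for all large $k$ and all $n_{k-1}\le n\le n_k$,
$$U_n(h)=U_n(h_k)=\sum_{j=0}^d\binom{n-j}{d-j}U_n(\pi_jh_k).$$
Each $U_n(\pi_jh_k)$ is a martingale in $n$. By Doob's inequality, the maximum of the $j$th term over this range of $n$ has $L^2$ norm at most $C\tau_k\sigma_{k,j}$. By Lemma 11, all terms with $j\ne\kappa$ are a.s. $o(\gamma_n)$. This settles the case $\kappa\notin\{0,\dots,d\}$.

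Otherwise, regular variation gives, uniformly for $n_{k-1}\le n\le n_k$,
$$U_n(h)/\gamma_n=(1+o(1))\,(n_k/n)^{\kappa/2}\,U_n(f_k)+o(1)\quad\text{a.s.}\tag{6.1}$$
This settles the case $\kappa=0$.

From now on let $\kappa\in\{1,\dots,d\}$. By (3.4),
$$c\exp\big(-C\max(t^2,t^{2/\kappa})q_k\big)\le\mathbb P(|G_k|>t)\le C\exp\big(-c\min(t^2,t^{2/\kappa})q_k\big).\tag{6.2}$$
So (C) gives $\lambda_\pm<\infty$. It also gives $q_k\to\infty$, and hence $\|F_k\|_2\to0$.

### Gaussian approximation

We now take Wiener–Itô integrals on $\Sigma\times\mathbb R_+$, with control measure $\mu\otimes dt$. For a box $Q$, we have $\|f\otimes\mathbf 1_Q\|_{(r)}=|Q|^{1/2}\|f\|_{(r)}$.

For a family $\mathcal I$ of $j$-element sets of positive integers, let $Q(\mathcal I)$ be the union of the cubes $\prod_r(i_r-1,i_r]$ over $\{i_1<\dots<i_j\}\in\mathcal I$.

**Lemma 12.** *Let $f$ be bounded and canonical of order $j\ge1$, and let $\mathcal I$ be a family of $j$-subsets of $[dn]$. For every Lipschitz $\varphi\in C^3$,*
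$$\Big|\mathbb E\varphi\Big(\sum_{I\in\mathcal I}f(X_I)\Big)-\mathbb E\varphi\big(W_j(f\otimes\mathbf 1_{Q(\mathcal I)})\big)\Big|\le C\|\varphi'''\|_\infty\sum_{s=1}^jR_{s,3}(f,n)^3 .$$

*Proof.* Write the sum as $\sum_I\int f\,d\bigotimes_{i\in I}\nu_i$, with $\nu_i=\delta_{X_i}$. One index at a time, replace $\nu_i$ by $N^{-1/2}\sum_{l\le N}\delta_{X_{i,l}}$, where the $X_{i,l}$ are new independent samples.

At step $i$ the sum has the form $A+\int Z\,d\nu_i$. The pair $(A,Z)$ is independent of $\nu_i$, and $\int Z\,d\mu=0$. Given $(A,Z)$, for both choices of $\nu_i$ the variable $\int Z\,d\nu_i$ has mean $0$, variance $\int Z^2d\mu$, and third absolute moment at most $C\int|Z|^3d\mu$.

By Taylor's formula, the error at this step is at most $C\|\varphi'''\|_\infty\mathbb E\int|Z|^3d\mu$. For fixed $x$, the variable $Z(x)$ is a sum of the form (3.2) with kernel $f_x$ and weights $1$ or $N^{-1/2}$. Therefore
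$$n\,\mathbb E\int|Z|^3d\mu\le Cn\sum_{s=0}^{j-1}\int R_{s,3}(f_x,n)^3d\mu(x)=C\sum_{s=1}^jR_{s,3}(f,n)^3 .$$
There are $dn$ steps, so the total error has the stated form, uniformly in $N$.

As $N\to\infty$, the final sum converges in law to $W_j(f\otimes\mathbf 1_{Q(\mathcal I)})$. When $f$ is a finite sum of tensor products of centred functions, this is the multivariate central limit theorem. The general case follows by density, because both variables are linear in $f$ and have second moment $|\mathcal I|\,\|f\|_2^2$. This moment bound also gives convergence of the expectations of $\varphi$. ∎

Put $\Gamma_k(m)=W_\kappa(f_k\otimes\mathbf 1_{[0,m]^\kappa})/\kappa!$. It has the law of $(m/n_k)^{\kappa/2}G_k$.

If $\mathcal I$ consists of all $\kappa$-subsets of $[m]$, then $Q(\mathcal I)$ differs from the simplex $\{0<t_1<\dots<t_\kappa\le m\}$ by a set of volume at most $Cm^{\kappa-1}$. Lemmas 11 and 12 thus give, for $0\le m\le m'\le n_k$,
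$$\big|\mathbb E\varphi\big(U_{m'}(f_k)-U_m(f_k)\big)-\mathbb E\varphi\big(\Gamma_k(m')-\Gamma_k(m)\big)\big|\le C\big(\|\varphi'''\|_\infty\rho_k^3+\|\varphi'\|_\infty n_k^{-1/2}\big).\tag{6.3}$$
For fixed $\varphi$ with bounded first and third derivatives, the right side is summable in $k$.

**Lemma 13.** *For each $\varepsilon>0$ there is $\delta>0$ with the following property. For all integers $0\le m_k\le m_k'\le n_k$ with $m_k'-m_k\le\delta n_k$,*
$$\sum_k\mathbb P\Big(\max_{m_k\le m\le m_k'}|U_m(f_k)-U_{m_k}(f_k)|>\varepsilon\Big)<\infty.$$

*Proof.* Choose an even convex $\varphi\in C^3$ with bounded first and third derivatives, which vanishes on $[-\varepsilon/2,\varepsilon/2]$ and has $\varphi(\varepsilon)>0$. Put $\Delta_k=\Gamma_k(m_k')-\Gamma_k(m_k)$. By Doob's submartingale inequality and (6.3), it suffices to show that $\sum_k\mathbb E\varphi(\Delta_k)<\infty$.

The set $[0,m_k']^\kappa\setminus[0,m_k]^\kappa$ is a disjoint union of $\kappa$ boxes, each of volume at most $\delta n_k^\kappa$. So (3.4) gives
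$$\mathbb P(|\Delta_k|>t)\le C\exp\big(-c(t/\sqrt\delta)^{2/\kappa}q_k\big)\qquad(t\ge\sqrt\delta),$$
with constants depending only on $d$. Integrate over $t\ge\varepsilon/2$. By (C), the result is summable if $\delta$ is small. ∎

### The cluster set

Fix $\varepsilon>0$, and take $\delta=2^{-M}$, $M\ge1$, as in Lemma 13.

*Upper bound.* Let $t>\lambda_+$. Consider the grid points $m=i\delta n_k$ in $[n_{k-1},n_k]$; their number does not depend on $k$. Applying (6.3) to a smoothed indicator, we get for each $i$
$$\sum_k\mathbb P\big(U_m(f_k)>(m/n_k)^{\kappa/2}t+\varepsilon\big)<\infty.$$
Lemma 13 controls the values between grid points. So almost surely, for large $k$,
$$\max_{n_{k-1}\le n\le n_k}(n_k/n)^{\kappa/2}U_n(f_k)\le t+2^{1+\kappa/2}\varepsilon.$$
By (6.1), $\limsup U_n(h)/\gamma_n\le\lambda_+$. The same argument for $-h$ shows that the sequence is bounded.

*Lower bound.* Since $U_{n_k}(f_k)\to0$ in $L^2$, the limsup is at least $0$. Let $0<t<\lambda_+$. By (6.3),
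$$\sum_k\mathbb P(U_{n_k}(f_k)>t-\varepsilon)=\infty.$$
Let $Y_k$ be the sum of $f_k(X_I)$ over $I\subset(n_{k-M},n_k]$. The difference $U_{n_k}(f_k)-Y_k$ has the law of $U_{n_k}(f_k)-U_{(1-\delta)n_k}(f_k)$. By Lemma 13,
$$\sum_k\mathbb P(|U_{n_k}(f_k)-Y_k|>\varepsilon)<\infty.$$
Hence $\sum_k\mathbb P(Y_k>t-2\varepsilon)$ diverges along some residue class modulo $M$. Along that class the $Y_k$ are independent.

By the two Borel–Cantelli lemmas, $U_{n_k}(f_k)>t-3\varepsilon$ infinitely often. Thus the limsup equals $\lambda_+$. Likewise, the liminf equals $-\lambda_-$.

*Intermediate points.* Any two consecutive large integers lie in a common closed grid cell. By Lemma 13 and (6.1), the increments of $U_n(h)/\gamma_n$ tend to zero a.s. So the cluster set is the whole interval $[-\lambda_-,\lambda_+]$. ∎

## 7. Necessity

### Proof of Theorem 1(i) and (iii)

By the Hewitt–Savage law, $\limsup|U_n(h)|/\gamma_n$ is a.s. constant. Suppose that it is finite. We prove that an admissible sequence exists, that (B) and (C) hold for every admissible sequence, and that (A) holds.

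**Step 1: decoupling** (compare [GZh]). We show that for some $A<\infty$,
$$\sum_k\mathbb P\big(|V_{n_k}(h)|>A\tau_k\big)<\infty.\tag{7.1}$$
Split $\mathbb N$ into consecutive intervals $N^1_1,\dots,N^1_d,N^2_1,\dots$ with $|N^k_r|=n_k$. For $J\subset[d]$, let $S^k_J$ be the union of all intervals with upper index less than $k$ and of the intervals $N^k_r$, $r\in J$.

For fixed $J$, the sets $S^k_J$ increase to $\mathbb N$ and have size comparable to $n_k$. They are therefore initial segments of a rearrangement of $\mathbb N$. Put $U(S)=\sum_{I\subset S}h(X_I)$. It follows that $\limsup_k|U(S_J^k)|/\tau_k$ is a.s. bounded by a constant.

By inclusion–exclusion,
$$\sum_{J\subset[d]}(-1)^{d-|J|}U(S^k_J)=\sum_{i_1\in N^k_1,\dots,i_d\in N_d^k}h(X_{i_1},\dots,X_{i_d}).$$
These variables are independent for different $k$ and have the laws of $V_{n_k}(h)$. The second Borel–Cantelli lemma gives (7.1).

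**Step 2: an admissible sequence exists.** By (7.1), (3.3) and Proposition 9(b), $\sum_ka(n_k,A'\tau_k)<\infty$ for large $A'$. By Proposition 9(a), the standard truncations at the levels $A'\tau_k$ are admissible. In what follows, $(h_k)$ is any admissible sequence.

**Step 3: condition (B).** By admissibility, (7.1) holds with $h_k$ in place of $h$. If $|h_k|_{n_k}/\tau_k\to\infty$ along a subsequence, then (3.6) contradicts (7.1). So $\sigma_{k,j}\le|h_k|_{n_k}/\tau_k$ is bounded. In particular, Lemma 11 applies.

**Step 4: condition (C).** Let $\kappa\in\{1,\dots,d\}$, and expand $V_{n_k}(h_k)/\tau_k$ by Hoeffding's decomposition. The terms of order $j\ne\kappa$ have $L^2$ norm at most $C\sigma_{k,j}$, which is square-summable.

The terms of order $\kappa$ add up to $(d-\kappa)!\,S_k$. Here $S_k$ is the sum, over all choices of $\kappa$ rows, of $V_{n_k}(f_k)$ formed from those rows. Hence $\sum_k\mathbb P(|S_k|>A'')<\infty$ for some $A''$.

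Regard the rows as consecutive blocks of one sample of size $dn_k$. Then $S_k=\sum_{I\in\mathcal I_k}f_k(X_I)$ for a suitable family $\mathcal I_k$. Lemmas 11 and 12 give
$$\sum_k\mathbb P\big(|W_\kappa(f_k\otimes\mathbf 1_{Q(\mathcal I_k)})|>A''+1\big)<\infty.$$
On the box $\prod_{r\le\kappa}((r-1)n_k,rn_k]$, the symmetrization of this integrand equals $f_k/\kappa!$. Its norm $\|\cdot\|_{(r)}$ is therefore at least $\|F_k\|_{(r)}/\kappa!$. The lower bound in (3.4) gives (C).

**Step 5: condition (A).** By Proposition 9(b), it suffices to prove
$$\sum_k\mathbb P(M_{n_k}(h)>\varepsilon\tau_k)<\infty\quad\text{for every }\varepsilon>0.\tag{7.2}$$
We may replace $h$ by $h_k$. We may then treat each term $\pi_jh_k(x_J)$, $|J|=j$, and each $s$ in the definition of $M_n$ separately.

Write $n=n_k$ and $s'=|J\cap[s]|$. The corresponding sum is $n^{d-|J\cup[s]|}$ times a decoupled canonical sum over the indices in $J\setminus[s]$. It depends on only $s'$ of the fixed indices. Let $Z_k$ be the maximum of its absolute value over these indices, divided by $\tau_k$. Bounding a maximum by a sum gives the following.

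- If $j\ne\kappa$, then $\mathbb EZ_k^2\le C\sigma_{k,j}^2$.
- If $j=\kappa$ and $s'=0$, then $|J\cup[s]|\ge\kappa+1$, so $\mathbb EZ_k^2\le C\sigma_{k,\kappa}^2/n_k^2$.
- If $j=\kappa$ and $s'\ge1$, then (3.2), applied to the sections of $f_k$, gives
$$\mathbb EZ_k^3\le Cn^{s'}\int\mathbb E|V_n((f_k)_x)|^3\,d\mu^{s'}(x)\le C\rho_k^3.$$

All three bounds are summable. This proves (7.2), and hence part (i). Part (iii) follows from (i), (ii) and (6.2). ∎

### Proof of Theorem 2

Here $\kappa=0$. Under (A), Lemma 10 gives $\sum_k|\int b_k\,d\mu^d|<\infty$. So $F_k=\int h_k\,d\mu^d/d!$ converges, and (B) holds. Now apply Theorem 1. ∎

### Proof of Proposition 3

For $x\in D_k$ we have $|(h_k)_x|_{n_k}\le(1+n_k\mu(D_k^c))\tau_k$. For other $x$ the section vanishes. Also $|h_k|\le\tau_k$. So $\sum a_k<\infty$ implies admissibility.

It remains to deduce $\sum a_k<\infty$ from (7.2). We drop the index $k$. The set $\{|h|>\tau\}\cap D^2$ is thin. By the second moment bound in Lemma 7, its mass $m$ satisfies $1\wedge m\le4\,\mathbb P(M_n(h)>\tau)$.

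Next let $x\notin D$. Put $p=n\mu(|h_x|>\tau)$ and $f=h_x\mathbf 1_{\{|h_x|\le\tau\}}$. If $p\le1/2$, then $|f|_n\ge\tau/2$ and $[f]_n\le\tau$. In that case (3.6) gives $\mathbb P(|V_n(f)|>c\tau)\ge c_0$, with absolute constants $c,c_0\in(0,1]$. There are now two cases.

- If $p\le c_0/2$, then $\mathbb P(|V_n(h_x)|>c\tau)\ge c_0/2$.
- If $p>c_0/2$, then $\mathbb P(\max_{i\le n}|h(x,X_i)|>\tau)\ge1-e^{-c_0/2}$.

Conditioning on the first row gives $1\wedge n\mu(D^c)\le C\,\mathbb P(M_n(h)>c\tau)$. Now use (7.2). ∎

## 8. Proof of Proposition 4

Chernoff's bound gives $\mathbb P(G_k>t)\le e^{-\psi_k^*(t)}$. For the converse, fix $t>0$ and $0<\varepsilon<1/2$. It suffices to show that for large $k$,
$$\mathbb P(G_k>t-\varepsilon)\ge\tfrac14\exp\big(-\psi_k^*(t/(1-\varepsilon)^2)\big).\tag{8.1}$$

We drop the index $k$. Write $G=\frac12\sum_i\omega_i(\zeta_i^2-1)$ with independent standard normal $\zeta_i$, and put $\omega=\max(0,\sup_i\omega_i)$. If $\omega=0$ and $\psi'<t$ on $[0,\infty)$, then $\psi^*=\infty$ on $(t,\infty)$ and (8.1) is trivial. Otherwise choose $\theta$ and $z$ as follows.

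- If $\psi'(\theta)=t$ for some $\theta\ge0$ with $\theta\omega\le1-\varepsilon$, take this $\theta$ and $z=0$.
- If not, take $\theta=(1-\varepsilon)/\omega$, and define $z$ by $\omega z^2/2=t-\psi'(\theta)$.

Let $\mathbb Q$ make the $\zeta_i$ independent normal with variances $(1-\theta\omega_i)^{-1}$. Give one coordinate with eigenvalue $\omega$ the mean $z$, and all others mean $0$. Then $\mathbb E_{\mathbb Q}G=t$, and
$$\operatorname{Var}_{\mathbb Q}G\le\|F\|_2^2/\varepsilon^2+2t\omega/\varepsilon .$$
This tends to $0$, since (C) implies $\|F_k\|_2\to0$. So the event $E=\{G>t-\varepsilon\}$ has $\mathbb Q(E)\ge1-\varepsilon$ for large $k$.

The relative entropy of $\mathbb Q$ is
$$H=\theta\psi'(\theta)-\psi(\theta)+\frac{z^2}2\le\frac{\theta t-\psi(\theta)}{1-\varepsilon}\le\frac{\psi^*(t)}{1-\varepsilon}.$$
The entropy inequality $\mathbb Q(E)\log(1/\mathbb P(E))\le H+\log2$ gives
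$$\mathbb P(E)\ge\tfrac14\exp\big(-\psi^*(t)/(1-\varepsilon)^2\big).$$
Since $\psi^*$ is convex and $\psi^*(0)=0$, this implies (8.1). ∎

## 9. Proof of Theorem 5

Here $\kappa=d$, and (A), (B), (C) hold by Theorem 1. We use the standard truncations. Put $L_k=\mathrm{LL}\,n_k\sim\log k$ and $g_k=\pi_dh_k$, so that $F_k=L_k^{-d/2}g_k$. By Theorem 1, it suffices to prove $\lambda_+=\Lambda(h)$ and (2.1); the result for $\lambda_-$ follows on replacing $h$ by $-h$.

### Preliminary bounds

By Section 5,
$$\|b_l\|_2\le\beta_lL_l^{d/2},\qquad\mu^s(B'_{l,s})\le Cn_l^{-s}.\tag{9.1}$$
So $b_l$ is supported on a set of measure at most $C/n_l$, and $\|b_l\|_1\le CL_l^{d/2}n_l^{-1/2}$. Also $h_l\to h$ in measure, and (B) gives $\|h_k-g_k\|_2\le CL_k^{d/2}n_k^{-1/2}$. Consequently $h\in L^1$, $h_l\to h$ in $L^1$, and
$$\|h-g_k\|_1\le C2^{-k/3}.\tag{9.2}$$

By (3.5) and (B),
$$\|(F_k)_x\|_2\le Cn_k^{s/2}\qquad(x\in\Sigma^s,\ 0\le s\le d).\tag{9.3}$$

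Finally, the bounded LIL implies $\int(h^2\wedge u)\,d\mu^d=O((\mathrm{LL}\,u)^{d-1})$ by [GZh]; see also [AL, Lemma 7]. Since $h_k^2\le h^2\wedge\tau_k^2$, we get $\|F_k\|_2^2\le C/L_k$. Hence
$$q_k\ge cL_k^{1/d}.\tag{9.4}$$

### Proof that $\Lambda(h)\le\lambda_+$

Let $t>\lambda_+$. For large $T$, the bound
$$\mathbb E(G_k-t)_+\le T\,\mathbb P(G_k>t)+\mathbb E(|G_k|-T)_+$$
is summable in $k$, by (6.2) and (C).

Given large $u$, put $m=\lceil6\log_2u\rceil$. Choose $k\in[m,2m]$ with $\mathbb E(G_k-t)_+=o(1/m)$. By (9.2), uniformly over $K\in\mathcal K_d(u)$,
$$\langle h,K\rangle=d!\,L_k^{d/2}\,\mathbb E[\xi G_k]+o(1)\le d!\,L_k^{d/2}\big(t+\log u\cdot\mathbb E(G_k-t)_+\big)+o(1).$$
Since $L_k\sim\mathrm{LL}\,u$, we obtain $\Lambda(h)\le t$.

### Proof that $\lambda_+\le\Lambda(h)$

Fix $t>\Lambda(h)\ge0$ and $\varepsilon>0$. Take a smooth $\varphi$ with $\mathbf 1_{[t+\varepsilon,\infty)}\le\varphi\le\mathbf 1_{[t,\infty)}$. Gaussian integration by parts and the chain rule give $\mathbb E[\varphi(G_k)W_d(g)]=\langle K_k,g\rangle$, where
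$$K_k(y)=\sum_{\mathcal P}\mathbb E\Big[\varphi^{(|\mathcal P|)}(G_k)\prod_{J\in\mathcal P}\frac{W_{d-|J|}((F_k)_{y_J})}{(d-|J|)!}\Big]$$
and $\mathcal P$ runs over the partitions of $[d]$. Each $y_i$ occurs in exactly one factor. Since $F_k$ is canonical, so is $K_k$.

Fix $y_S=x$ with $|S|=s$. The $L^2$ norm of the product in the remaining variables factorizes over the blocks $J$. By hypercontractivity, the factor belonging to $J$ has $L^d(\mathbb P)$ norm at most $C\|(F_k)_{y_{S\cap J}}\|_2$. The inequalities of Minkowski and Hölder, with (9.3), give
$$\|(K_k)_x\|_2\le Cn_k^{s/2}\qquad(x\in\Sigma^s,\ 0\le s\le d).\tag{9.5}$$
In particular, $|K_k|\le Cn_k^{d/2}$.

This makes $K_k$ nearly orthogonal to later increments. Indeed, $b_l$ is supported on points that meet some $B'_{l,s}$. So for $l>k$, Cauchy–Schwarz with (9.1) and (9.5) gives
$$|\langle K_k,b_l\rangle|\le C\|b_l\|_2\Big(\sum_{s=1}^d(n_k/n_l)^s\Big)^{1/2}\le CL_l^{d/2}\,2^{-(l-k)/2}.$$
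Put $k'=k+\lceil10\log_2k\rceil$. Sum over $l>k'$ and use that $K_k$ is canonical. This gives
$$\langle h,K_k\rangle=\langle g_{k'},K_k\rangle+O(k^{-4}).\tag{9.6}$$

Let $0<\delta<1$, and call $k$ *good* if $\|g_{k'}-g_k\|_2\le\delta$.

*Good indices.* Suppose that $k$ is large and good, and that $p:=\mathbb E\varphi(G_k)\ge k^{-1-\delta}$. Put
$$\xi=\varphi(G_k)/p,\qquad K=K_k/p,\qquad u=\exp(k^{1+\delta}).$$
Then $K\in\mathcal K_d(u)$ and $\mathbb E[\xi G_k]\ge t$. Hölder's inequality with exponent $r=\log k$ and hypercontractivity give
$$|\mathbb E[\xi W_d(g_{k'}-g_k)]|\le\|\xi\|_\infty^{1/r}\,\|W_d(g_{k'}-g_k)\|_r\le C_d\,\delta\,(\log k)^{d/2}.$$
By (9.6), $\langle h,K\rangle\ge(d!\,t-C_d\delta-o(1))(\log k)^{d/2}$. On the other hand, $\mathrm{LL}\,u=(1+\delta)\log k$.

Choose $\delta$ so small that $(t-C_d\delta/d!)(1+\delta)^{-d/2}>\Lambda(h)$. Then the situation above can occur for only finitely many $k$. Thus $\mathbb P(G_k>t+\varepsilon)\le k^{-1-\delta}$ for all large good $k$.

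*Other indices.* By (9.1),
$$\|g_{k'}-g_k\|_2^2\le C(\log k)^{d+1}\sum_{k<l\le k'}\beta_l^2.$$
Sum this over $2^i\le k<2^{i+1}$. Each $\beta_l^2$ occurs at most $Ci$ times, and $\sum\beta_l^2<\infty$. So this range contains at most $C\delta^{-2}i^{d+2}$ indices that are not good. By (6.2) and (9.4), each of them has $\mathbb P(G_k>t+\varepsilon)\le C\exp(-ci^{1/d})$. Their total contribution is finite.

Hence $\sum_k\mathbb P(G_k>t+\varepsilon)<\infty$, and so $\lambda_+\le\Lambda(h)$.

### Proof of (2.1)

Let $d=2$, and let $\mathcal K'(u)$ be the set of kernels in (2.1). We use the inequality
$$\mathbb E[\xi Y]\le\mathbb E[\xi\log\xi]+\log\mathbb Ee^Y,\tag{9.7}$$
valid for probability densities $\xi$. For a kernel $K$ with eigenvalues $\omega_i$ and orthonormal eigenfunctions $\phi_i$, put $\zeta_i=W_1(\phi_i)$.

Let $K\in\mathcal K_2(u)$, with associated density $\xi$. Then $\mathbb E[\xi\zeta_i^2]=1+\omega_i>0$ and $\mathbb E[\xi\log\xi]\le\mathrm{LL}\,u$. Apply (9.7) to $Y=\sum_{i\le N}\frac{\omega_i}{2(1+\omega_i)}\zeta_i^2$. This gives
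$$\sum_{i\le N}\big[\omega_i-\log(1+\omega_i)\big]\le2\,\mathrm{LL}\,u\quad\text{for every }N.$$
So $\mathcal K_2(u)\subset\mathcal K'(u)$, and the right side of (2.1) is at least $\lambda_+$.

Conversely, let $t>\lambda_+$, let $u$ be large, and put $m=\lceil6\log_2u\rceil$. By Proposition 4, some $k\in[m,2m]$ has $\psi_k^*(t)>\log m>\mathrm{LL}\,u$. So there is $\theta>0$ with $\mathrm{LL}\,u+\psi_k(\theta)\le\theta t$.

Given $K\in\mathcal K'(u)$, let $\xi$ be the density, depending only on $\zeta_1,\dots,\zeta_N$, that makes these variables independent and centred normal with variances $1+\omega_i$. Then
$$\mathbb E[\xi\log\xi]=\tfrac12\sum_{i\le N}\big[\omega_i-\log(1+\omega_i)\big]\le\mathrm{LL}\,u,\qquad\mathbb E[\xi G_k]=\tfrac12\sum_{i\le N}\omega_i\langle F_k,\phi_i\otimes\phi_i\rangle.$$
Apply (9.7) to $Y=\theta G_k$ and let $N\to\infty$. This gives $\langle g_k,K\rangle\le2L_kt$. By (9.2), $\langle h,K\rangle\le2L_kt+o(1)$, uniformly in $K$. Since $L_k\sim\mathrm{LL}\,u$, the right side of (2.1) is at most $t$. ∎
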